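\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cK}{\mathcal K}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Sharp Local Well-Posedness for Vlasov--Poisson\\
with $L^{d/2+}$ Initial Density,\\ with and without Velocity Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
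\maketitle

\begin{abstract}
We study the Vlasov--Poisson system on $\R^d_x\times\R^d_v$ for finite-mass data whose weighted velocity supremum lies in $L^p_x$. Nguyen proved local well-posedness for $p>d$ under an additional H\"older condition in velocity, and asked whether that condition can be dropped. We extend his theorem to the whole subcritical range $p>d/2$ and answer the question in every dimension. For $d=2$ no regularity is needed, for any $p>1$. For $d\geq3$ and any $p<\infty$, there are arbitrarily small data in $L^p_xL^\infty_v$, with bounded velocities, that have two Lagrangian solutions which separate instantly. For $d\geq3$ we also show that the exponent $d/2$ is optimal for the dispersive bound with an existence time depending only on the norm.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
Let $d\geq2$ and $\sigma\in\{-1,1\}$. The Vlasov--Poisson system is
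\begin{equation}\label{VP}
 \partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K*\rho,\qquad
 \rho=\int f\dd v,\qquad K(x)=\frac{\sigma x}{|\mathbb S^{d-1}||x|^d}.
\end{equation}
All our results hold for both signs. As in \cite{N}, we measure the datum through the envelopes
\[
 G_0(x)=\operatorname*{ess\,sup}_{v}\la v\ra^m f_0(x,v),\qquad
 G_\theta(x)=\operatorname*{ess\,sup}_{v,\ 0<|h|\leq1}\la v\ra^m
 \frac{|f_0(x,v+h)-f_0(x,v)|}{|h|^\theta}.
\]
For free transport, $G_0\in L^p$ implies $\norm{\rho(t)}_\infty\lesssim t^{-d/p}$. Nguyen \cite{N} proved that this bound persists for \eqref{VP}, and that the system is locally well posed, when $G_0,G_\theta\in L^p$ with $p>d$, $\theta>0$ and $m>d+1$.

Two problems remain. First, the symmetry
\begin{equation}\label{scaling}
 f(t,x,v)\longmapsto\lambda^2f(\lambda t,\lambda x,v)
\end{equation}
multiplies $\norm{G_0}_p$ and $\norm{G_\theta}_p$ by $\lambda^{2-d/p}$, so the critical exponent is $d/2$ rather than $d$. Second, \cite[Section~7.2]{N} asks whether the theorem survives at $\theta=0$, that is, with no condition on $G_\theta$.

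\subsection{Related literature and contribution}
Uniqueness for bounded density is due to Loeper \cite{Loeper}. It extends to densities whose $L^q$ norms grow slowly as $q\to\infty$ \cite{Miot,HM,CISS}. A local theory in phase-space Sobolev spaces of low order is given in \cite{Tae}. Chen, Jeong, Nguyen and Tae \cite{CJNT} showed that the solution map is discontinuous in $L^p_xL^\infty_v$. That effect is already present for free transport, and it does not concern uniqueness or the density bound. For a forced one-dimensional model, Iacobelli \cite{Iac} proved nonuniqueness, together with a uniqueness criterion involving $\int t\norm{\rho}_\infty\dd t$. The same weight $t$ is behind our exponent $d/2$.

The closest negative result is that of Huang, Wu and Xiong \cite{HWX}. They construct two finite-energy Lagrangian solutions in dimension three from one bounded datum, using beams of arbitrarily high speed. They also prove uniqueness when the velocity moments of a bounded datum grow slowly, in particular when its velocities are bounded. They leave open how far the hypotheses of \cite{N} can be relaxed before uniqueness fails.

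Our counterexample has the same general design as theirs. Beams drive packets along surviving orbits, a fixed point makes the construction self-consistent, and the last packet of a finite chain is displaced. In our class, however, speeds are bounded and free dispersion forbids a large density. The new ingredient is a lens, made of particles of small amplitude, that undoes the dispersion. We also transmit the signal differently, through quadrupole fields at long range. No result of \cite{HWX} is used.

\subsection{Main results}
By a \emph{Lagrangian solution} on $[0,T]$ we mean the following. The field $E=K*\rho$ lies in $L^1(0,T;C_b)$, and $f(t)\circ\Phi_t=f_0$ for volume-preserving bijections $\Phi_t=(X_t,V_t)$, $\Phi_0=\mathrm{id}$, whose orbits solve $\dot X=V$, $\dot V=E(t,X)$. Put
\[
 \nu=\frac dp,\qquad A=\norm{f_0}_1+\norm{G_0}_p+\norm{G_\theta}_p,
\]
where the last term is omitted if $\theta=0$.

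\begin{theorem}[Well-posedness in the subcritical range]\label{thm:lwp}
Let $d\geq2$, $d/2<p<\infty$ and $m>d$. Assume either that $0<\alpha<\theta\leq1$, or that $\theta=0$ and $d=2$. Let $f_0\geq0$ with $A<\infty$. There is $T\in(0,1]$, depending only on $A$ and the parameters, and a Lagrangian solution $f\in C([0,T];L^1\cap L^p)$ such that
\begin{align}
 t^\nu\norm{\rho(t)}_\infty+\norm{\rho(t)}_p&\leq C\norm{G_0}_p,\label{disp}\\
 t^{\nu+\alpha}[\rho(t)]_{C^\alpha}&\leq C(\norm{G_0}_p+\norm{G_\theta}_p)
 \qquad\text{if }\theta>0.\label{holder}
\end{align}
If $m>d+1$, the current $\int vf\dd v$ also obeys \eqref{disp}. The solution is unique among Lagrangian solutions with
\begin{equation}\label{class}
 \int_0^Tt\log(2/t)\norm{\rho(t)}_\infty\dd t<\infty.
\end{equation}
On sets where $A$ is bounded, the solution map is continuous from $L^1\cap L^p$ to $C([0,T];L^1\cap L^p)$.
\end{theorem}

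\begin{theorem}[Nonuniqueness at $\theta=0$]\label{thm:non}
Let $d\geq3$, $1\leq p<\infty$ and $\varepsilon>0$. There is a continuous $f_0\geq0$ with
\[
 \norm{f_0}_{L^1_xL^\infty_v}+\norm{f_0}_{L^p_xL^\infty_v}\leq\varepsilon
\]
that has two Lagrangian solutions $f^\pm$ on $[0,1]$ with $\rho^+(t)\neq\rho^-(t)$ along a sequence $t\to0$. Both solutions are supported in $\{|v|\leq2\}$ and have finite energy. Their fields are bounded and belong to $L^\infty_tC^1_{\rm loc}$, and their densities are bounded on $[t_0,1]\times\R^d$ for every $t_0>0$.
\end{theorem}

\begin{corollary}[Optimality]\label{cor}
Let $d\geq3$ and $1\leq p<\infty$, and suppose that $p\leq d/2$ or $\theta=0$. Then there are no constant $C$ and time $T(A)>0$ such that every nonnegative $f_0\in C_c^\infty$ has a Lagrangian solution obeying \eqref{disp} on $[0,T(A)]$.
\end{corollary}

\begin{remark}
For $p>d$, Theorem~\ref{thm:lwp} contains \cite[Theorem~1]{N}. The $L^r_t$ bounds stated there follow by integrating \eqref{disp} and \eqref{holder}, and $E\in L^1_tC^1_b$ implies \eqref{class}. For $d\geq3$ and $1\le p<\infty$, the conclusion of Theorem~\ref{thm:lwp} holds exactly when $p>d/2$ and $\theta>0$.
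\end{remark}

\subsection{Main ideas of the proof}

\paragraph{1. Only one derivative of the flow matters.}
We use the change of variables and the increment argument of \cite{N}, but we differentiate the forward flow only in the initial velocity. That derivative vanishes at $t=0$. It is therefore controlled by $\int t\norm{\nabla E}_\infty\dd t$, which is finite when $\nu<2$.

\paragraph{2. A cancellation in the plane.}
For $d=2$, the gradient of the field along a trajectory is a time derivative plus a term of the size of $\norm\rho_\infty$. This is in the spirit of the Glassey--Strauss decomposition \cite{GS}, and it replaces the H\"older estimate.

\paragraph{3. A lens.}
A density of size $1/\log(1/\delta)$ can create a strain of order one at scale $\delta$, as in \cite{BC}. For $d\geq3$ we realize this with free streams of particles and correct the aberrations to any given order. The lens refocuses a thin slab, which is small in $L^p_xL^\infty_v$, into a dense beam.

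\paragraph{4. A chain of amplifiers.}
The beam forces a packet of particles to follow a linear horseshoe, which amplifies small displacements. The packet then acts through its quadrupole field on a distant unit that operates slightly later. An infinite chain of units carries a difference in from infinity.

\subsection{Organization of the paper}
Sections~\ref{sec:char} and~\ref{sec:dens} contain the a priori estimates, and Section~\ref{sec:lwp} proves Theorem~\ref{thm:lwp}. The lens is built in Section~\ref{sec:lens}. Section~\ref{sec:non} proves Theorem~\ref{thm:non} and Corollary~\ref{cor}. Section~\ref{sec:open} lists what remains open. Throughout, $\chi$ is a smooth function with $0\leq\chi\leq1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\section{Characteristic estimates}\label{sec:char}

This section collects a comparison estimate for two flows and the change of variables behind the dispersive bound.

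\subsection{Comparison of two flows}
For $0<a\leq1$ let $\Lambda=\log(e/a)$ and $\cK_a(x)=(|x|+a)^{-d}$. Splitting the convolutions gives
\begin{equation}\label{conv}
 \norm{\cK_a*\rho}_\infty\leq C(\Lambda\norm\rho_\infty+\norm\rho_1),\qquad
 \norm{K*\rho}_\infty\leq C\norm\rho_1^{1/d}\norm\rho_\infty^{1-1/d}.
\end{equation}
The next lemma is a form of the second-order comparison in \cite{Miot,HM}.

\begin{lemma}\label{lem:compare}
Let $X^\pm$ push an integrable density of labels $\varphi(z)\geq0$ forward to bounded densities $\rho^\pm$, with fields $E^\pm$. Put $Z=X^+-X^-$ and $\bar\rho=1+\norm{\rho^+}_\infty+\norm{\rho^-}_\infty$. For all points $x^\pm$,
\begin{equation}\label{kernel}
 |E^+(x^+)-E^-(x^-)|\leq C\sum_\pm\int\bigl(|x^+-x^-|+|Z(z)|\bigr)
 \cK_a(x^\pm-X^\pm(z))\varphi\dd z+Ca\bar\rho.
\end{equation}
For $q\in\{1,\infty\}$, with norms in $L^q(\varphi\dd z)$ and $C$ depending on a bound for the mass,
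\begin{equation}\label{schur}
 \norm{E^+(X^+)-E^-(X^-)}_q\leq C\bar\rho\,(\Lambda\norm Z_q+a).
\end{equation}
Suppose that $\ddot X^\pm=E^\pm(X^\pm)+F^\pm$ on $I=[t_1,t_2]$, with $|F^+-F^-|\leq C|Z|+\phi$ and $\int_I\bar\rho\leq C$. Then
\begin{equation}\label{quiet}
 \Bigl\|\sup_I(|Z|+|\dot Z|)\Bigr\|_q\leq e^{C\sqrt\Lambda}
 \Bigl(\bigl\||Z(t_1)|+|\dot Z(t_1)|\bigr\|_q+\int_I\norm\phi_q\dd t+a\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $l=\min(|x|,|y|)$. Bound $|K(x)-K(y)|$ by $C|x-y|l^{-d}$ if $l\geq a$, and by $Cl^{1-d}$ otherwise. Integration gives \eqref{kernel}. Since $\cK_a$ is even, \eqref{schur} follows from \eqref{conv}. For \eqref{quiet}, apply Gronwall's inequality to the norm of $\sup_{[t_1,t]}(\sqrt\Lambda|Z|+|\dot Z|)$, which grows at the rate $C\sqrt\Lambda\,\bar\rho$.
\end{proof}

\subsection{Characteristic reparametrization}
Until the end of Section~\ref{sec:dens}, $f$ is a smooth compactly supported solution on $[0,T]$, with $T\leq1$. The matrix $B_t=\partial_wX_t(y,w)$ solves
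\begin{equation}\label{jacobi}
 B_t=tI+\int_0^t(t-s)\nabla E(s,X_s)B_s\dd s.
\end{equation}
Our bootstrap assumption is
\begin{equation}\label{boot}
 \int_0^T\norm E_\infty\dd t\leq1,\qquad |t^{-1}B_t-I|\leq\frac12\quad\text{for all }t,y,w.
\end{equation}

\begin{lemma}\label{lem:twist}
Under \eqref{boot}, the map $w\mapsto X_t(y,w)$ is a diffeomorphism. Its inverse $\mathcal W_t(\cdot,y)$ is $2/t$-Lipschitz and satisfies $|\mathcal W_t(x,y)-(x-y)/t|\leq1$. The function $J_t(x,y)=|\det t^{-1}B_t(y,\mathcal W_t(x,y))|^{-1}$ is at most $2^d$. If moreover
\begin{equation}\label{small}
 \int_0^T\bigl(s\norm{\nabla E}_\infty+s^{1+\alpha}[\nabla E]_{C^\alpha}\bigr)\dd s\leq\frac18,
\end{equation}
then $|J_t(x,y)-J_t(x',y)|\leq C(|x-x'|/t)^\alpha$.
\end{lemma}

\begin{proof}
The map $w\mapsto t^{-1}X_t(y,w)-w$ is $\frac12$-Lipschitz and lies within $1$ of $y/t$. This gives the first assertions. Now let $H=\sup_s s^{-1}|B_s(y,w)-B_s(y,w')|$. Since $|X_s(y,w)-X_s(y,w')|\leq2s|w-w'|$, equations \eqref{jacobi} and \eqref{small} give $H\leq H/8+C|w-w'|^\alpha$. The last assertion follows.
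\end{proof}

\section{Density estimates}\label{sec:dens}

We first derive the density bounds from \eqref{boot}, and then improve \eqref{boot} in each case of Theorem~\ref{thm:lwp}. Recall that $0<\nu<2$.

\subsection{The dispersive estimate}

\begin{lemma}\label{lem:disp}
Under \eqref{boot}, the bound \eqref{disp} holds, as does its analogue for $\int|v|f\dd v$ if $m>d+1$. Moreover,
\begin{equation}\label{aux}
 \norm{f(t,x,\cdot)}_{L^p_v}+\int_{|z|>t}\frac{\rho(t,x-z)}{|z|^d}\dd z\leq CAt^{-\nu},
 \qquad \norm{E(t)}_\infty\leq CAt^{-\nu/2}.
\end{equation}
If also $\theta>0$ and \eqref{small} holds, then \eqref{holder} holds.
\end{lemma}

\begin{proof}
The substitution $x=X_t(y,w)$ at fixed $y$ gives
\begin{equation}\label{rep}
 \rho(t,x)=t^{-d}\int f_0(y,\mathcal W_t(x,y))J_t(x,y)\dd y .
\end{equation}
Hence $\rho(t)\leq C\,t^{-d}\la\cdot/t\ra^{-m}*G_0$, and Young's inequality yields \eqref{disp}. For the current, replace $m$ by $m-1$.

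Formula \eqref{rep} applied to $f_0^p$ gives $\int f^p\dd v\leq Ct^{-d}\norm{G_0}_p^p$. The integral in \eqref{aux} is bounded by H\"older's inequality. In $K*\rho$, the regions $|z|\leq t$, $|z|\sim2^i\in[t,1]$ and $|z|\geq1$ contribute $CAt^{1-\nu}$, $CA2^{i(1-\nu)}$ and $CA$. Since $1-\nu>-\nu/2$, the total is at most $CAt^{-\nu/2}$.

For $|x-x'|\leq t/2$, formula \eqref{rep} and Lemma~\ref{lem:twist} give
\[
 |\rho(t,x)-\rho(t,x')|\leq C(|x-x'|/t)^\alpha\,
 \bigl(t^{-d}\la\cdot/t\ra^{-m}*(G_0+G_\theta)\bigr)(x).
\]
Larger increments are controlled by \eqref{disp}. This proves \eqref{holder}.
\end{proof}

\subsection{The planar cancellation}

\begin{lemma}\label{lem:plane}
Let $d=2$, and assume \eqref{boot} and $AT^{2-\nu}\leq1$. Along every trajectory,
\[
 \nabla E(t,X_t)=\dot{\mathcal N}(t)+\mathcal R(t),\qquad
 |\mathcal N|\leq CAt^{1-\nu},\qquad|\mathcal R|\leq CAt^{-\nu}.
\]
\end{lemma}

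\begin{proof}
Identify $\R^2$ with $\mathbb C$. For $h\in\mathbb C$,
\[
 \nabla E(t,X_t)h=\frac\sigma2\rho(t,X_t)h-\frac\sigma{2\pi}\overline{\beta h},\qquad
 \beta=\mathrm{p.v.}\int\frac{\rho(t,y)}{(X_t-y)^2}\dd y .
\]
Write $z=X_t-y$, $w=V_t-u$ and $\ell=|z|/t$. Set $\psi=\chi(\ell)\chi(\ell/|w|)$ and
\[
 n(t)=\iint f(t,y,u)\frac{\psi}{zw}\dd y\dd u .
\]
It suffices to prove $|n|\leq CAt^{1-\nu}$ and $|\dot n+\beta|\leq CAt^{-\nu}$.

By \eqref{disp} and \eqref{aux}, $\int_{|w|\leq l}f\dd u\leq CAt^{-\nu}\min(1,l^{2-\nu})$. A dyadic sum gives
\[
 \int_{|w|\geq\ell/2}f|w|^{-i}\dd u\leq CAt^{-\nu}\ell^{-i\nu/2}\qquad(i=1,2,\ \ell\leq2).
\]
We integrate in $z$, using $\nu<2$, and using \eqref{aux} on $\{\ell\geq1\}$. This yields
\[
 I_1:=\iint_{\operatorname{supp}\psi}\frac f{|z||w|}\leq CAt^{1-\nu},\qquad
 I_2:=\iint_{\{\ell\geq1\}\cup\{|w|\leq\ell\}}\frac f{|z|^2}\leq CAt^{-\nu}.
\]
In particular $n$ has the required size.

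Insert the factor $1-\chi(|z|/\epsilon)$ into $n$. By \eqref{VP}, differentiating in time amounts to applying
\[
 \partial_t+w\cdot\nabla_z+(E(X_t)-E(y))\cdot\nabla_w
\]
to the kernel. Since $w\cdot\nabla_z(zw)^{-1}=-z^{-2}$, the main term tends to $-\beta+O(I_2)$ as $\epsilon\to0$. The derivative of the $\epsilon$-cutoff contributes $O(\norm\rho_\infty)$. The terms with $\partial_t\psi$ and $\nabla_z\psi$ contribute $O(I_1/t)$ and $O(I_2)$.

Finally, \eqref{kernel} and \eqref{aux} give $|E(X_t)-E(y)|\leq CAt^{-\nu}|z|\log(6/\ell)$ for $\ell\leq2$. The term with $\nabla_w$ is therefore at most
\[
 CA^2t^{-2\nu}\int_{\ell\leq2}\ell^{-\nu}\log(6/\ell)\dd z\leq CA^2t^{2-2\nu}\leq CAt^{-\nu}.\qedhere
\]
\end{proof}

\subsection{Closing the bootstrap}

\begin{proposition}\label{prop:apriori}
Under the hypotheses of Theorem~\ref{thm:lwp}, every smooth compactly supported datum has a classical solution up to a time $T$ that depends only on $A$ and the parameters. This solution satisfies \eqref{boot}, \eqref{disp} and \eqref{aux}, and also \eqref{holder} if $\theta>0$.
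\end{proposition}

\begin{proof}
A classical solution continues while its velocity support is bounded \cite{Horst}, so a continuity argument suffices. By \eqref{aux}, the first condition in \eqref{boot} improves when $AT^{1-\nu/2}$ is small.

If $\theta>0$, add the assumption $[\rho(t)]_{C^\alpha}\leq C_*At^{-\nu-\alpha}$. Split the singular integral at radius $t$ and use the Schauder estimate to get
\[
 \norm{\nabla E}_\infty+t^\alpha[\nabla E]_{C^\alpha}\leq C(1+C_*)At^{-\nu}.
\]
Thus \eqref{small} holds for small $T$, and \eqref{jacobi} gives $|t^{-1}B_t-I|\leq1/4$. Lemma~\ref{lem:disp} gives \eqref{holder} with a constant independent of $C_*$. This closes the argument if $C_*$ is large.

If $d=2$, put $P=\dot B-\mathcal NB$, so that $P(0+)=I$. By Lemma~\ref{lem:plane},
\[
 \dot P=\mathcal RB-\mathcal NP-\mathcal N^2B,\qquad|\dot P|\leq CAt^{1-\nu}(1+|P|).
\]
Hence $|\dot B-I|\leq CAt^{2-\nu}$, which improves \eqref{boot} for small $T$.
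\end{proof}

\section{Existence, uniqueness and continuous dependence}\label{sec:lwp}

We prove Theorem~\ref{thm:lwp}, starting with uniqueness because the construction uses it.

\begin{proof}[Proof of uniqueness]
Take two solutions satisfying \eqref{class}, and let $Z$ be the difference of their position flows. Put
\[
 u(t)=\sup_{s\leq t}s^{-1}\int|Z(s)|f_0 .
\]
Since the fields lie in $L^1_tL^\infty_x$, $u$ is continuous and $u(0+)=0$. Apply \eqref{schur} at time $s$ with $a=su(s)$. As long as $u\leq1$,
\[
 u(t)\leq C\int_0^t\bar\rho(s)\,s\log(2/s)\;u\log(e/u)\dd s .
\]
Osgood's lemma gives $u=0$. The same computation shows that a field satisfying \eqref{class} has only one trajectory from each initial point.
\end{proof}

\begin{proof}[Proof of existence and continuity]
Truncate and mollify $f_0$ to obtain smooth data $f_0^n\to f_0$ in $L^1\cap L^p$. This can be done with $\norm{G_0^n}_p\leq C\norm{G_0}_p$ and $\norm{G_\theta^n}_p\leq C(\norm{G_0}_p+\norm{G_\theta}_p)$. Proposition~\ref{prop:apriori} gives solutions on a common interval with uniform bounds.

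Velocities change by at most $1$, so the densities $\rho^n(t)$ are tight and weakly equicontinuous in $t$. A subsequence converges weakly at every time to some $\rho(t)$ that obeys the same bounds. For $t>0$ the fields converge locally uniformly to $E=K*\rho$, and they are dominated by $CAt^{-\nu/2}$. By Arzel\`a--Ascoli and uniqueness of trajectories, the flows converge locally uniformly to the flow $\Phi_t$ of $E$.

The map $\Phi_t$ is continuous, proper and volume preserving. It is bijective, because $E$ is log-Lipschitz for $t>0$ and every backward trajectory has a limit at $t=0$. Approximating $f_0$ by continuous functions with compact support, we obtain
\[
 f^n\longrightarrow f_0\circ\Phi_t^{-1}\quad\text{in }C([0,T];L^1\cap L^p).
\]
The limit is the required solution. The same argument applies to any convergent sequence of data with $A$ bounded. Uniqueness identifies the limit, which proves continuous dependence.
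\end{proof}

\section{A lens of small amplitude}\label{sec:lens}

From now on $d\geq3$. We construct a small smooth solution whose flow sends a family of trajectories issuing from a thin slab onto one moving point.

\begin{lemma}[The lens]\label{lem:lens}
Fix an integer $k\geq2$. For small $\delta>0$ there is a smooth solution $g\geq0$ on $[0,2]$, with field $\bar E$, that has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $g\leq C/\log(1/\delta)$, $\norm g_1\leq C\delta^{0.9(d-1)}$ and $\norm{\nabla\bar E}_\infty\leq C$. On the support of $g(0)$ we have $|v-e_d|\leq\frac1{10}$ and $|x+sv|\leq2\delta^{0.9}$ for some $s\in[\frac1{10},\frac12]$.
\item Let $\bar\gamma$ be the trajectory with $\bar\gamma(1)=0$ and $\dot{\bar\gamma}(1)=-e_d$. Call a trajectory \emph{aimed} if it passes through $(\bar\gamma(t),v)$ at a time $t$ with $|t-1|+|v|\leq\delta^{3/2}$. All aimed trajectories start in one slab $|y_1-y_*|\leq\delta^{k/2}$ and satisfy $|X|+|V|\leq\delta^{5/4}$ on $[0,1]$.
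\item Let $\bar X_{0,t}(x,v)$ be the initial position of the trajectory through $(x,v)$ at time $t$. Then $|\partial_{v_1}\bar X^1_{0,t}|\geq t/C$ for $t\leq\frac9{10}$ and $|x|+|v|\leq\delta^{6/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\epsilon=1/\log(1/\delta)$ and $\ell=\delta^{0.9}$.

\step{Step 1: a model.}
Fix a nonzero $\eta\geq0$ in $C_c^\infty((\frac1{10},\frac12))$. Let $\kappa$ be the first Dirichlet eigenvalue of $-\ddot u=\kappa\eta u$ on $[0,1]$, and let $\mathsf S=\diag(-1,1,0,\dots,0)$. Consider
\begin{equation}\label{model}
 \ddot X=\eta(t)\Bigl(\kappa\mathsf SX+\sum_l\pi_l\nabla\phi_l(t,X)\Bigr),
\end{equation}
where the $\phi_l$ are polynomials with $\nabla\phi_l(t,0)=0$ and $\pi=(\pi_l)$ is small. Let $Y_\pi(s,V)=X_1(0)$ for the solution with $X(1)=-se_d$ and $\dot X(1)=V$.

When $\pi=0$, we have $X_d=(t-1)V_d-s$ and $X_i=u_i(t)V_i$ for $i<d$. No $u_i$ vanishes on $(0,1)$, and $u_1$ is the eigenfunction. Thus $Y_0=0$. Multiplying the linearized equation by $u_1$ gives
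\[
 \dot u_1(0)\,\partial_{\pi_l}Y_\pi|_{\pi=0}=\int_0^1\eta u_1\,\partial_1\phi_l(t,X(t))\dd t .
\]
Take $\partial_1\phi_l=\mathfrak p(t)X^\gamma$ with a multi-index $\gamma\neq0$. The moments $\int\eta u_1\mathfrak p\prod_{i<d}u_i^{\gamma_i}\,(t-1)^j\dd t$, for $0\leq j\leq\gamma_d$, can be prescribed freely by the choice of the polynomial $\mathfrak p$. Hence every nonconstant monomial in $(s,V)$ arises.

Let $\mathcal J(\pi)$ list the Taylor coefficients of $Y_\pi$ at $0$ of orders $1,\dots,k-1$. We fix the $\phi_l$ so that $D\mathcal J(0)=I$. If $\kappa\mathsf S$ is replaced by a diagonal matrix $\kappa\mathsf S+O(\epsilon)$ with the same first entry, then $Y_0$ still vanishes, and
\begin{equation}\label{jet}
 \mathcal J(\pi)=\pi+O(\epsilon^2)\qquad\text{for }|\pi|\leq\epsilon .
\end{equation}

\step{Step 2: free streams.}
Let $\zeta$ be a smooth probability density that is radial about $e_d$, positive at $e_d$, and supported in $|v-e_d|\leq\frac1{10}$. Let $P_v$ be the orthogonal projection onto $v^\perp$. We can write
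\[
 \mathsf S=\int\mathsf S_v\,\zeta\dd v,\qquad
 \phi_l(t,X)=\int\phi_{l,v}(t,P_vX)\,\zeta\dd v .
\]
Here $\mathsf S_v=P_v\mathsf S_vP_v$ is symmetric and trace free, $\phi_{l,v}$ is a polynomial, and both are smooth in $v$. Indeed, in each case the representable objects (of bounded degree) form a finite-dimensional, hence closed, space. By concentrating the weight, this space contains every object attached to a single $v$ with $\zeta(v)>0$. For $\mathsf S$, take $v=e_d$. For $\phi_l$, note that the vectors $\xi\perp v$ fill an open set, so the powers $(\xi\cdot X)^j$ span all polynomials.

Let $\Theta$ be smooth, equal to $0$ below $0.9$ and to $1$ above $0.95$. For $y\in v^\perp$, $|\pi|\leq\epsilon$ and $0<\kappa'\leq2\kappa$, define
\begin{align*}
 \Psi_v(t,y)&=\frac{\kappa'}2(\mathsf S_vy\cdot y)\,\Theta\Bigl(\epsilon\log\frac1{|y|}\Bigr)
 +\delta^2\chi(|y|/\delta)\sum_l\pi_l\phi_{l,v}(t,y/\delta),\\
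 a_v(t,y)&=\eta(t)\zeta(v)\bigl(\sigma\Delta_y\Psi_v+C_1\epsilon\chi(|y|/\ell)\bigr).
\end{align*}
The function $\Psi_v$ is supported in $|y|\leq\ell$. Because $\mathsf S_v$ is trace free, $|\Delta_y\Psi_v|\leq C\epsilon$. So $a_v\geq0$ for a large fixed $C_1$. The function
\[
 g^{\rm fr}(t,x,v)=a_v(t-x\cdot v/|v|^2,P_vx)
\]
solves free transport. Let $g$ solve \eqref{VP} with $g(0)=g^{\rm fr}(0)$. The amplitude, mass and support are as stated in (a).

The density $\int a_v(t,P_vx)\dd v$ is a superposition of cylinders. On $|x|\leq\delta$ its field is $\delta\mathcal E(t,x/\delta)$, where $\mathcal E$ is the right side of \eqref{model} with $\kappa\mathsf S$ replaced by $\kappa'\mathsf S+\epsilon\mathsf B$. The matrix $\mathsf B=\frac{\sigma C_1}{d-1}\int P_v\zeta\dd v$ is diagonal. We take $\kappa'=\kappa+\epsilon\mathsf B_{11}$, so that \eqref{jet} applies.

\step{Step 3: the true field.}
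While $\norm{\bar E}_\infty\leq\ell$, particles stay within $C\ell$ of their free trajectories. A particle at $x$ then has a velocity $v$ with $\operatorname{dist}(x,\R v)\leq C\ell$. Therefore
\[
 \rho_g\leq C\epsilon\min\{1,(\ell/|x|)^{d-1}\}\leq C\epsilon\ell^{3/2}(|x|+\ell)^{-3/2},
 \qquad|\bar E|\leq C\epsilon\ell^{3/2}(|x|+\ell)^{-1/2}.
\]
This improves the assumption, so $g$ exists on $[0,2]$. Since $v_d\geq1/2$, the last bound shows that each particle is deflected by at most $C\ell^{3/2}$. By \eqref{kernel}, the fields of $g$ and $g^{\rm fr}$ differ by at most $C\ell^{3/2}$.

For each $v$, $g^{\rm fr}$ differs from $a_v(t,P_vx)$ by at most $C\min(1,|x\cdot v|)\mathbf 1_{|P_vx|\leq2\ell}$. On $|x|\leq\delta$ this difference produces a field $O(\ell^2\log(1/\ell))$. Thus
\begin{equation}\label{close}
 |\delta^{-1}\bar E(t,\delta X)-\mathcal E(t,X)|\leq C\delta^{0.35}\qquad\text{for }|X|\leq1 .
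\end{equation}

Next we bound derivatives. Let $\Gamma=2+\delta\norm{\nabla g}_\infty/\epsilon$. Splitting the singular integral at radius $\delta/\Gamma$ gives
\[
 \norm{\nabla\bar E}_\infty\leq C\epsilon\log(\Gamma/\delta)\leq C\log\Gamma .
\]
Also $\log\Gamma\leq C+C\int_0^t\norm{\nabla\bar E}_\infty$. So $\Gamma$ and $\nabla\bar E$ are bounded.

Now measure H\"older norms in the variables $(x,v)/\delta$. Every such norm of $g(0)$ is $O(\epsilon)$. Suppose that $\norm g_{C^\beta}\leq C\epsilon$ for a noninteger $\beta$. The Schauder estimate on a ball of radius $C/\delta$ loses a factor $\log(1/\delta)$, so $\norm{\nabla\bar E}_{C^\beta}\leq C$. The gradient of the flow is then bounded in $C^\beta$, and hence $\norm g_{C^{\beta+1}}\leq C\epsilon$. Start from $\beta=1/2$. For time derivatives use \eqref{VP} and the continuity equation. We obtain
\begin{equation}\label{deriv}
 |\partial_{t,x}^j\bar E|\leq C_j\delta^{1-j}\qquad(j\geq1).
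\end{equation}

\step{Step 4: tuning.}
On a small fixed ball, put
\[
 \widetilde Y_\pi(s,V)=\delta^{-1}\bar X^1_{0,1+\delta s}\bigl(\bar\gamma(1+\delta s),\delta V\bigr).
\]
By \eqref{deriv}, this function is bounded in every $C^j$. By \eqref{close}, it differs from $Y_\pi$ by $O(\delta^{0.35})$. Interpolation gives $\|\widetilde Y_\pi-Y_\pi\|_{C^k}\leq C\delta^{0.3}$.

The Taylor coefficients $\widetilde{\mathcal J}(\pi)$ of $\widetilde Y_\pi$ are continuous in $\pi$ and therefore also satisfy \eqref{jet}. Brouwer's theorem, applied to $\pi-\widetilde{\mathcal J}(\pi)$, yields $|\pi|\leq\epsilon$ with $\widetilde{\mathcal J}(\pi)=0$. For this $\pi$, Taylor's formula on $|s|+|V|\leq\delta^{1/2}$ gives the slab in (b). The second part of (b) follows from \eqref{close} and $\mathcal E(t,0)=0$.

The same interpolation for the rescaled flow gives $\partial_{v_1}\bar X^1_{0,t}=-u_1(t)/\dot u_1(0)+o(1)$ in the region of (c). This derivative is also $-t+O(t^3)$, because $\nabla\bar E$ is bounded. Together these prove (c).
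\end{proof}

\section{Nonuniqueness}\label{sec:non}

We now place a sequence of lenses far apart and attach a beam and a packet to each. It suffices to treat $p\geq d$. Fix an integer $k\geq2p(2d+10)$.

\subsection{A model amplifier}\label{sec:horse}
The model is a piecewise linear horseshoe \cite{Smale}, generated by a nonnegative density. Primes denote derivatives in its time variable $s$, and we write $\xi=(\xi^\perp,\xi_d)$.

Fix $\beta_0\geq0$ in $C_c^\infty((0,1))$ with integral $8$. Fix a smooth nondecreasing $\varsigma$ with $\varsigma(u)=\operatorname{sgn}u$ for $|u|\geq\frac12$. Let $C_\sigma=\max\dot\varsigma$ if $\sigma=1$, and $C_\sigma=0$ if $\sigma=-1$. Given $L$ and $N$, put
\[
 \beta(s)=\sum_{j=0}^{N-1}\beta_0(s-jL),\qquad q=-1+C_\sigma\beta .
\]
Let $c(s)\in[0,1]$ equal $1$ on $[0,NL]$ and vanish outside $[-1,NL+1]$, with derivatives bounded independently of $N$. Define
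\[
 \mathcal F(s,\xi)=c\,(\xi_1-\beta\varsigma(\xi_1),\,q\xi_2,\,0,\dots,0),\qquad
 \mathcal A(s)=c\diag(1,q,0,\dots,0).
\]

The monodromy of $u''=qu$ over one period is a fixed matrix composed with a rotation by the angle $L-1$. Its trace therefore vanishes for arbitrarily large $L$. We fix such an $L$. The monodromy then has order four. So the propagator of $y''=\mathcal Ay$ is $O(e^{|s-\tilde s|})$ in the first component and $O(1+|s-\tilde s|)$ in the others.

For $\omega\in\{\pm1\}^N$ let
\[
 \xi^\omega(s)=\frac{e_1}2\sum_j\omega_j\int e^{-|s-\tilde s|}\beta_0(\tilde s-jL)\dd\tilde s .
\]
As $4/e>1$ and $L$ is large, $\omega_j\xi_1^\omega\geq1$ on $[jL,jL+1]$. Hence $\xi^\omega$ solves $\xi''=\mathcal F$ on $[0,NL]$. Within distance $\frac12$ of $\xi^\omega(s)$, the force $\mathcal F$ is affine with gradient $\mathcal A$. For a curve $\xi$, put
\[
 \mathsf d_\omega(\xi)=\sup_{[0,NL]}\bigl(|\xi-\xi^\omega|+|(\xi-\xi^\omega)'|\bigr).
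\]
The tubes $\{\mathsf d_\omega\leq\frac14\}$ are disjoint. Outside $[0,NL]$ we have $\mathcal F=\mathcal A\xi$. So there is $C_0$, independent of $N$, such that solutions of $\xi''=\mathcal F+O(1)$ in these tubes stay in $|\xi|\leq C_0-1$ for $-2\leq s\leq NL+2$.

Finally, $\mathcal F=\nabla\Psi$ with $\Psi=\Psi(s,\xi^\perp)$ proportional to $c(s)$, and $\sigma\Delta\Psi=\sigma c\beta(C_\sigma-\dot\varsigma)\geq0$. Set
\[
 \mathcal P(s,\xi^\perp)=\sigma\Delta\bigl(\chi(|\xi^\perp|/2C_0)\Psi\bigr)+c(s)\psi_0(|\xi^\perp|).
\]
Here $\psi_0\geq0$ is a bump that vanishes on $[0,C_0]$ and is large on $[2C_0,4C_0]$. Then $\mathcal P\geq0$ is smooth and compactly supported in $\xi^\perp$, with bounds independent of $N$. A radial shell has no field inside it. Hence the cylindrical density $\mathcal P$ has the field $\mathcal F$ on $|\xi|\leq C_0$.

\subsection{The admissible data}
For $n\geq n_0$, with $n_0$ large, set
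\begin{gather*}
 t_n=\frac1n,\qquad\delta=e^{-n^4},\qquad\tau=\delta^4,\qquad r=\delta^{100k},\qquad
 \mu_n=e^{-n^6},\qquad N=\Bigl\lfloor\frac{n^6}{2L}\Bigr\rfloor,\\
 o_n=r^{-1}e_2,\qquad S=r^{d+2}\mu_{n+1},\qquad
 W_n=[t_n',t_n'']=[t_n-2\tau,\ t_n+(NL+2)\tau].
\end{gather*}
The dependence of $\delta,\tau,r,N,S$ on $n$ is suppressed. Note that $|W_n|\leq\delta^3$. Fix a smooth probability density $\zeta_0$ supported in the unit ball, and let $\lambda=C\tau^{-2}\delta^{-2d}$ with $C\geq\max\mathcal P\max\zeta_0$. Then $\lambda\leq r^{-1/100}$.

Constants are independent of $n$, of $n_0$, and of the index $n_1$ introduced below. We write $u\lessapprox w$ for $u\leq e^{Cn^3}w$, and $u\approx w$ if also $w\lessapprox u$. The scales are ordered as follows.
\begin{itemize}[nosep]
\item Any positive power of $\delta$ beats $e^{Cn^3}$, and consecutive values of $\delta$, or of $r$, are $\approx$ each other.
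\item The ratio $\mu_{n+1}/\mu_n$ is smaller than any power of $\delta$.
\item The number $2^N\mu_{n+1}/\mu_n$ is larger than any power of $1/\delta$.
\end{itemize}
At index $n$ we use Lemma~\ref{lem:compare} with $a=\mu_{n+2}^2$. Then $\Lambda\leq Cn^6$ and $e^{C\sqrt\Lambda}\lessapprox1$. The additive terms containing $a$ are at most $\delta^{-C}a$. They are far below every other term in the estimates, and we omit them.

\emph{Unit $n$} consists of three populations, described in coordinates centered at $o_n$.
\begin{itemize}
\item The \emph{lens} $g_n$ is the initial value of the solution of Lemma~\ref{lem:lens}, rescaled by \eqref{scaling} with factor $n$. Thus $g_n\leq Cn^{-2}$. The trajectories of this rescaled solution on $[0,2t_n]$, including $\bar\gamma$, are called \emph{reference} trajectories. Their flow has Lipschitz constant $O(n)$.
\item The \emph{beam} $h_n$ satisfies $0\leq h_n\leq\lambda$ and $\int h_n\leq\lambda r^{d-1}$. It is supported on the initial points whose reference trajectory has $|X-\bar\gamma|\leq r^{1/3}$ and $|V|\leq2\delta^2$ at some time in $[t_n'+\tau,t_n''-\tau]$. We call this time the hitting time.
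\item The \emph{packet} $b_n$ satisfies $0\leq b_n\leq1$. It is supported on the initial points whose reference trajectory is within $r^{1/3}$ of $(0,-e_d)$ at time $t_n$.
\end{itemize}
Fix $n_1\geq n_0$, and let $f_0$ be the sum of the units $n_0\leq n\leq n_1$. Such data are called \emph{admissible}.

Beam particles have reference trajectories within $r^{1/4}$ of aimed ones. So $h_n$ lies over a bounded part of a slab of width $C\delta^{k/2}$, and $\lambda\delta^{k/(2p)}\leq\delta$. The packet lies in a ball of radius $r^{1/4}$. Consequently
\begin{equation}\label{norm}
 \norm{f_0}_{L^1_xL^\infty_v}+\norm{f_0}_{L^p_xL^\infty_v}\leq C\sum_{n\geq n_0}n^{-2}\leq C/n_0 .
\end{equation}

Let $f^+$ be the solution with datum $f_0$. Let $f^-$ equal $f^+$ before time $t_{n_1}'$. At that time translate the packet $b_{n_1}$ by $Se_1$, with $S$ taken at $n=n_1$, and then continue by \eqref{VP}. Bounded compactly supported data have a unique Lagrangian solution while the velocities stay bounded, by the argument of Section~\ref{sec:lwp}. We label particles by their population and initial point. We write $\rho[\cdot]$ for the density of a population, and $Z=X^+-X^-$.

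\begin{lemma}\label{lem:unit}
For admissible data, both evolutions exist on $[0,1]$. In both, unit $n$ satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item It stays in $\{|x|\leq2,\ |v|\leq2\}$, and the fields of $h_n$ and $b_n$ are at most $r^{3/5}$. On $[0,2t_n]$, a trajectory in $\{|x|\leq3\}$ stays within $r^{1/2}$ of any reference trajectory that has the same state at some time.
\item For $t\geq0.9t_n$, lens particles have $X_d\geq t/3$, beam particles have $|X|\leq\delta$, and packet particles have $|X-(t_n-t)e_d|\leq\delta$. On $\{x_d\leq t/4,\ |x|\leq3\}$, the field of the lens and of the other units is at most $\delta^{3/2}$ in $C^1$.
\item $\rho[g_n]+\rho[b_n]\leq C$, and $\rho[b_n]\leq r^{2/3}$ for $t\leq2t_n$.
\item $\rho[h_n]\leq\delta^2$ if $t\geq0.9t_n$ and $t\notin W_n$. Also $\int_0^{0.9t_n}\norm{\rho[h_n]}_\infty\dd t\leq\delta^2$.
\item On $W_n$, $\rho[h_n]\leq C\tau^{-2}$, and each beam particle has $\int_{W_n}(\cK_a*\rho[h_n])(t,X_t)\dd t\leq\delta^2$.
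\end{enumerate}
\end{lemma}

\begin{proof}
While $|v|\leq2$, \eqref{conv} bounds the fields of $g_n$, $h_n$ and $b_n$ by $C\delta^{0.6}$, $C\lambda r^{2/3}$ and $Cr^{2/3}$. The other units are at distance at least $1/(4r)$. So velocities change very little, and the first part of (i) persists. Now compare the lens with its reference evolution, using \eqref{quiet} with $q=\infty$. Its displacement is $\lessapprox r^{3/5}$. By \eqref{kernel}, so is the difference between the total field and the reference field. This proves (i).

The lens has mass $O(\delta^{1.8})$ and moves almost freely. This gives its position and the field bound in (ii). The positions of the beam and the packet follow by integrating from $W_n$. For $t\leq2t_n$ the velocities of the packet lie in a ball of radius $2r^{1/4}$, which gives (iii).

Let $t\leq0.9t_n$, and suppose that a beam particle is at $(x,v)$. By (i) and Lemma~\ref{lem:lens}(b), the point $(x,v)$ lies in the rescaled region of Lemma~\ref{lem:lens}(c), and $\bar X^1_{0,t}(x,v)$ lies in a fixed interval of length $C\delta^{k/2}$. Thus $\rho[h_n]\leq C\lambda\min(1,\delta^{k/2}/t)$. This gives the integral bound in (iv).

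Let $t\geq0.9t_n$. Call a beam particle \emph{far} if its hitting time differs from $t$ by at least $r^{1/12}$. Sort the far particles into at most $r^{-1/3}$ groups, each with hitting times in an interval of length $r^{1/3}$. Take two particles of one group that are at the same position at time $t$. Their separation $y$ is $O(r^{1/3})$ at the hitting time, and $|\ddot y|\leq\delta|y|+Cr^{3/5}$. So their velocities at time $t$ differ by $O(r^{1/4})$. The far particles therefore have density at most $C\lambda r^{d/4-1/3}\leq\delta^2$. Outside $W_n$ all particles are far, and (iv) follows.

On $W_n$ the beam has $|V|\leq3\delta^2$, so $\rho[h_n]\leq C\tau^{-2}$. The particles that are not far lie within $Cr^{1/12}$ of $\bar\gamma(t)$. Their contribution to $\cK_a*\rho[h_n]$ is at most $C\Lambda\tau^{-2}$ everywhere. It is at most $C\tau^{-2}r^{d/24}$ at distance more than $r^{1/24}$ from $\bar\gamma(t)$. A beam particle is closer than that only for a time $O(r^{1/24})$. This proves (v).
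\end{proof}

\subsection{The fixed point}
Given admissible data, we define new beams and packets. Let $\gamma$ be the trajectory on $W_n$, with $\gamma(t_n)=0$ and $\dot\gamma(t_n)=-e_d$, of the field $E^+$ minus the fields of $h_n$ and $b_n$. As in Lemma~\ref{lem:unit}(i), $|\gamma-\bar\gamma|\leq r^{1/2}$. Introduce the variables
\[
 t=t_n+\tau s,\qquad x=\gamma(t)+r\xi,
\]
and let $\xi(s,z)$ describe the $+$ trajectory starting at $z$.

If this trajectory has $|V|\leq\delta^2$ somewhere on $W_n$, then $V-\dot\gamma=e_d+O(\delta^2)$ throughout $W_n$. So $\xi_d$ vanishes at most once. Evaluating at that time, put
\begin{equation}\label{beam}
 \widetilde h_n(z)=\tau^{-2}\delta^{-2d}\,\mathcal P(s,\xi^\perp)\,\zeta_0(V/\delta^2).
\end{equation}
In all other cases put $\widetilde h_n(z)=0$. Next let
\begin{equation}\label{packet}
 \hat b_n(z)=\chi\Bigl(8\min_\omega\mathsf d_\omega(\xi(\cdot,z))\Bigr),\qquad
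 \widetilde b_n=\frac{\mu_n\,\hat b_n}{\max\bigl\{\mu_n,\ |\int\hat b_n\dot Z_1(t_n'')\dd z|\bigr\}} .
\end{equation}

Cover a time interval of length $l\geq r$ by intervals of length $r$, and use volume preservation. This shows that
\begin{equation}\label{flux}
 \text{the part of $\widetilde h_n$ crossing $\xi_d=0$ in that interval has mass at most }C\tau^{-2}r^{d-1}l .
\end{equation}
By \eqref{flux} and Lemma~\ref{lem:unit}(i), the new data are admissible.

The admissible pairs $(h_n,b_n)_n$ form a convex, weakly compact subset of $L^2$. For fixed $n_1$ all densities are uniformly bounded. So weak convergence of the data implies locally uniform convergence of both flows, by the compactness and uniqueness argument of Section~\ref{sec:lwp}. The functions \eqref{beam} and \eqref{packet} then converge pointwise and boundedly. The Schauder--Tychonoff theorem gives data with $h_n=\widetilde h_n$ and $b_n=\widetilde b_n$ for all $n$. We work with these data from now on.

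\begin{lemma}\label{lem:beam}
On $W_n$ and for $|\xi|\leq C_0$, the field of the beam in $f^+$ equals $r\tau^{-2}(\mathcal F+\mathcal R)$, where
\[
 |\mathcal R|\leq\delta^{2/3},\qquad
 |\mathcal R(s,\xi)-\mathcal R(s,\tilde\xi)|\leq\delta^{2/3}(|\xi-\tilde\xi|+a).
\]
The field $E^+-\ddot\gamma$ has the same form. Moreover, $\int\hat b_n\geq r^{3d}2^Ne^{-NL}$.
\end{lemma}

\begin{proof}
Consider a trajectory with $|V|\leq2\delta^2$ and $|\xi_d|\leq1/\delta$. Between its present state and its crossing of $\xi_d=0$, the quantities $\xi^\perp$, $s$ and $V/\delta^2$ change by $O(\delta)$. Integrating \eqref{beam} in $v$ gives
\[
 \tau^2\rho[h_n]=\mathcal P(s,\xi^\perp)+O(\delta)\mathbf 1_{|\xi^\perp|\leq C}
 \qquad\text{for }|\xi_d|\leq1/\delta .
\]
By \eqref{flux}, $\int_{|\xi_d|\leq l}\tau^2\rho[h_n]\dd\xi\leq Cl$ for $l\geq1$. The same bound holds for $\mathcal P$. Since $d\geq3$, the region $|\xi_d|>1/\delta$ contributes $O(\delta)$ to the rescaled field in $C^1$. The error in the central region contributes $O(\delta)$ to the field. By \eqref{kernel}, it contributes $O(\Lambda\delta)$ to the modulus of continuity. The field of the packet is at most $r$ by \eqref{conv}. So, by Lemma~\ref{lem:unit}(ii) and (iii), all other populations add only $O(\tau^2)$ to these bounds.

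Fix $\omega$, and let $y=\xi-\xi^\omega$ along a $+$ trajectory. In the tube, $y''=\mathcal Ay+O(\delta^{2/3})$. So $u=y_1+y_1'$ satisfies $u'=u+O(\delta^{2/3})$, while $y_1-y_1'$ is damped. At $s=0$, fix the $2d-1$ coordinates other than $u$, each of size at most $\delta^{1/3}$. They remain $O(N\delta^{1/3})$ as long as $|u|\leq\delta^{1/3}$, and $|u|$ is strictly increasing whenever $|u|=\delta^{1/3}$.

The values $u(0)\in[-\delta^{1/3},\delta^{1/3}]$ that exit upward and those that exit downward thus form disjoint, nonempty, relatively open sets. Hence some value does not exit before $s=NL$. By the modulus of $\mathcal R$ and Gronwall's inequality, two trajectories in the tube separate by a factor at most $Ce^{NL}$. So an interval of values $u(0)$ of length $e^{-NL}/C$ gives $\mathsf d_\omega\leq\frac18$. Integrate over the other coordinates, sum over $\omega$, and multiply by the volume factor $(r^2/\tau)^d$.
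\end{proof}

\subsection{Propagation of the difference}
For a union $P$ of populations let
\[
 D_P(t)=\int_P\ \sup_{[0,t]}(|Z|+|\dot Z|)\,f_0\dd z .
\]
We write $D_n$ for unit $n$ and $D$ for the whole system. We use three facts repeatedly.
\begin{itemize}[nosep]
\item By Lemma~\ref{lem:unit}, \eqref{quiet} applies to $P$ on any interval that avoids the windows $W_l$ of the beams in $P$.
\item Between unit $n$, or unit $n+1$, and any other unit, $|\nabla^jK|\leq Cr^{d-1+j}$.
\item For $t\geq0.9t_n$, the lens is separated from its beam and packet. The difference of their mutual forces is at most $\delta^{3/2}\norm Z_q$ in $L^q$, for $q=1,\infty$, with norms taken over the unit.
\end{itemize}

\begin{proposition}\label{prop:signal}
For $n_0\leq n\leq n_1$,
\begin{equation}\label{ind}
 D(t_n')\leq\delta^{-1}\mu_{n+1},\qquad D(t_n'')\leq n^{13}\mu_n,\qquad
 \Bigl|\int b_n\dot Z_1(t_n'')\dd z\Bigr|=\mu_n .
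\end{equation}
For $n<n_1$, let $Q_{ij}=\int x_ix_j(\rho^+-\rho^-)\dd x$, taken over unit $n+1$ in its own coordinates. Then, with a sign independent of $t$,
\begin{equation}\label{quad}
 Q_{1d}(t)=\pm(t-t_{n+1})^2\mu_{n+1}+O(\delta^{1/2}\mu_{n+1})\qquad\text{on }[t_{n+1}'',t_n'].
\end{equation}
\end{proposition}

\begin{proof}
We use downward induction on $n$. In Steps 1--3 we assume that $n<n_1$ and that \eqref{ind} holds for $n+1$.

\step{Step 1: emission.}
Let $D_*=D-D_n-D_{n+1}$. Apply \eqref{quiet} with $q=1$ to unit $n+1$ from time $t_{n+1}''$, and to the units other than $n$ and $n+1$ from time $t_{n+1}'$. Since $D(t_{n+1}')$ is negligible, for $t\leq t_n''$ we obtain
\begin{equation}\label{groups}
 D_{n+1}\lessapprox\mu_{n+1}+r^dD_n,\qquad
 D_*+\Bigl|\int_{\text{unit }n+1}Zf_0\Bigr|\lessapprox r^d(\mu_{n+1}+D_n).
\end{equation}
The bound on the integral holds because internal forces do not move the center of mass. For $t\leq t_n'$, \eqref{quiet} also applies to unit $n$ and gives $D_n\lessapprox r^d\mu_{n+1}$. So $D(t_n')\lessapprox\mu_{n+1}$, which is the first bound in \eqref{ind}.

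Let $t\in[t_{n+1}'',t_n']$. Applying \eqref{quiet} to the lens $g_{n+1}$ alone, from time $t_{n+1}'$, gives $D_{g_{n+1}}\lessapprox\delta\mu_{n+1}$. We have $Q_{1d}=\int(Z_1X_d^++X_1^-Z_d)f_0$. By Lemma~\ref{lem:unit}(ii), it follows that
\[
 \Bigl|Q_{1d}-(t_{n+1}-t)\int b_{n+1}Z_1\Bigr|\lessapprox\delta\mu_{n+1}.
\]
At time $t_{n+1}''$ we have $\int b_{n+1}|Z|\leq D(t_{n+1}')+|W_{n+1}|D(t_{n+1}'')\leq\delta\mu_{n+1}$. After that time, the beam and the packet of unit $n+1$ have density at most $\delta^2$. So \eqref{kernel} gives $\int b_{n+1}|\ddot Z|\lessapprox\delta\mu_{n+1}$. The last identity of \eqref{ind} for $n+1$ now yields \eqref{quad}.

\step{Step 2: the tidal force on unit $n$.}
Let $F^\pm$ be the field of all other units, in coordinates centered at $o_n$. We remove a common translation by setting
\[
 \ddot\vartheta=(F^+-F^-)(t,0),\qquad\vartheta(0)=\dot\vartheta(0)=0,\qquad\widetilde Z=Z-\vartheta .
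\]
The forces within unit $n$ are translation invariant, so Lemma~\ref{lem:compare} applies to $\widetilde Z$. Let $M(t)$ be the supremum of $|\widetilde Z|+\tau|\dot{\widetilde Z}|$ over unit $n$ and over $[0,t]$. We have $|\vartheta|+|\dot\vartheta|\leq Cr^d(D-D_n)$ and $D_n\leq M/\tau+\sup(|\vartheta|+|\dot\vartheta|)$. So \eqref{groups} gives
\begin{equation}\label{theta}
 D_n\lessapprox M/\tau+r^d\mu_{n+1},\qquad|\vartheta|+|\dot\vartheta|\lessapprox r^d(\mu_{n+1}+M/\tau).
\end{equation}

Expand the field of unit $n+1$ in moments about $o_{n+1}$. The masses in the two evolutions are equal. For $|x|\leq2$ we find
\[
 (F^+-F^-)(t,x)-\ddot\vartheta=Hx+O\Bigl(r^{d+1}\Bigl|\int_{\text{unit }n+1}Zf_0\Bigr|+r^{d+3}D_{n+1}+r^{d+1}D_*\Bigr),
\]
where $H=\frac12\sum_{i,j}Q_{ij}\,\partial_i\partial_j\nabla K(o_n-o_{n+1})$. Also $|F^-(X^+)-F^-(X^-)|\leq Cr^d|Z|$. Since $2d\geq d+3$, \eqref{groups} and \eqref{theta} give, for $t\leq t_n''$,
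\begin{equation}\label{tide}
 |F^+(X^+)-F^-(X^-)-\ddot\vartheta-HX^+|\lessapprox r(S+M),\qquad|H|\lessapprox S+rM .
\end{equation}
The vector $o_n-o_{n+1}$ is parallel to $e_2$. By reflection symmetry, only $\{i,j\}=\{1,d\}$ contributes to $H_{1d}$. Moreover $\partial_1^2\partial_d^2|x|^{2-d}=d(d-2)\neq0$ at $x=e_2$. Therefore
\begin{equation}\label{H}
 H_{1d}=c_d\,|o_{n+1}-o_n|^{-d-2}Q_{1d},\qquad c_d\neq0 .
\end{equation}

\step{Step 3: reception.}
Apply \eqref{quiet} with $q=\infty$ to unit $n$. Up to time $t_{n+1}'$ the forcing is $\lessapprox\delta^{-1}\mu_{n+2}$, so $|\widetilde Z|+|\dot{\widetilde Z}|\leq rS$. Up to time $t_n'$, \eqref{tide} then gives $|\widetilde Z|+|\dot{\widetilde Z}|\lessapprox S$.

On $[t_{n+1}',t_n']$, the difference of the internal forces on the beam and the packet is thus $\lessapprox\delta S$, by Lemma~\ref{lem:unit}(ii)--(iv). On the beam, $|HX^+|\lessapprox\delta S$. On the packet, $|HX^+-(t_n-t)He_d|\lessapprox\delta S$. We integrate twice, using \eqref{quad} and \eqref{H}. The interval $W_{n+1}$ is too short to matter. At time $t_n'$ we obtain
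\begin{equation}\label{input}
 \begin{gathered}
 |\widetilde Z|+|\dot{\widetilde Z}|\lessapprox S\ \text{ on the unit},\qquad
 |\widetilde Z|+|\dot{\widetilde Z}|\lessapprox\delta S\ \text{ on the beam},\\
 \widetilde Z_1=y_0\bigl(1+O(\delta^{1/4})\bigr)\ \text{ on the packet},\qquad|y_0|\approx S .
 \end{gathered}
\end{equation}
The number $y_0$ is the same for all particles. It is a constant multiple of
\[
 |o_{n+1}-o_n|^{-d-2}\mu_{n+1}\int_{t_{n+1}}^{t_n}(t_n-t)^2(t-t_{n+1})^2\dd t .
\]

For $n=n_1$, \eqref{input} holds by construction with $y_0=-S$, and so does the first bound in \eqref{ind}. The bounds \eqref{groups}--\eqref{tide} hold with $D_{n+1}=0$ and $H=0$. Steps 4 and 5 therefore also start the induction.

\step{Step 4: amplification.}
Let $t\in W_n$, and let $M_g,M_h,M_b$ be the parts of $M$ that correspond to the three populations on $[t_n',t]$. Recall that $|W_n|\leq\delta^3$. By \eqref{kernel} and Lemma~\ref{lem:unit}(v), the self-interaction of the beam changes $\dot{\widetilde Z}$ by at most $C\delta^2M_h$. All other force differences on the beam and the lens are $\lessapprox S+M$. Hence
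\[
 M_g\lessapprox S+\delta^3M,\qquad M_h\lessapprox\delta S+\delta^3M,\qquad M\lessapprox S+M_b .
\]

For a packet particle put $y(s)=\widetilde Z$. If $E_h^\pm$ denotes the field of the beam, split its force difference as
\[
 \bigl[E_h^+(X^+)-E_h^+(X^+-y)\bigr]+\bigl[E_h^+(X^-+\vartheta)-E_h^-(X^-)\bigr].
\]
By \eqref{packet}, the $+$ trajectory lies in a tube. While $|y|\leq r/4$, Lemma~\ref{lem:beam} shows that the first bracket is $\tau^{-2}(\mathcal Ay+O(\delta^{2/3}|y|))$. By \eqref{kernel}, the second is at most $C\Lambda\tau^{-2}M_h$. The remaining forces are $\lessapprox S+M$. Thus
\[
 y''=\mathcal Ay+O\bigl(\delta^{1/2}(S+M_b)\bigr).
\]
Duhamel's formula and Gronwall's inequality give $M_b\lessapprox Se^s$. In particular $|y|\ll r$ throughout $W_n$, since $e^{NL}\leq\mu_n^{-1/2}$. They also show that $(y,y')$ differs by $\lessapprox\delta^{1/2}Se^s$ from the solution of $y''=\mathcal Ay$ with the same data at $s=-2$.

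The first component of that linear solution satisfies $y_1''=c(s)y_1$. By \eqref{input}, it starts from $(y_1,y_1')=y_0(1+o(1),o(1))$. The other components remain $\lessapprox S$. By \eqref{theta}, $\vartheta$ and $\dot\vartheta$ are $o(|y_0|e^{NL})$. Put $\mathsf V=|y_0|e^{NL}/\tau$. Then every packet particle satisfies
\begin{equation}\label{output}
 \operatorname{sgn}(y_0)\,\dot Z_1(t_n'')\geq\mathsf V/C,\qquad
 \sup_{[0,t_n'']}\bigl(|Z|/\tau+|\dot Z|\bigr)\leq C\mathsf V .
\end{equation}
By Lemma~\ref{lem:beam},
\[
 \Bigl|\int\hat b_n\dot Z_1(t_n'')\Bigr|\geq r^{5d}2^N\mu_{n+1}>\mu_n .
\]
The normalization \eqref{packet} now gives the last identity in \eqref{ind}. It also gives $\mathsf V\int b_n\leq C\mu_n$.

\step{Step 5: recoil.}
By \eqref{output}, $D_{b_n}(t_n'')\leq C\mu_n$ and $\int b_n|Z|\leq C\tau\mu_n$. Integrate \eqref{kernel} over the beam and over $W_n$. By Lemma~\ref{lem:unit}(v), the self-interaction contributes at most $C\delta^2D$. The packet contributes at most
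\[
 C\Lambda\tau^{-2}|W_n|\,\tau\mu_n+\delta D\leq Cn^{12}\mu_n+\delta D .
\]
All other populations contribute at most $\delta D$. For the union of $g_n$ and the other units, \eqref{quiet} gives a total $\lessapprox D(t_n')+\delta^3D$. We add these bounds and absorb the small multiples of $D$. The result is $D(t_n'')\leq Cn^{12}\mu_n$, which completes the induction.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Choose $n_0$ so large that \eqref{norm} is at most $\varepsilon$, and let $n_1\to\infty$. The fields are uniformly bounded. Near unit $n$ they are log-Lipschitz with a constant that depends only on $n$. So the flows there are H\"older continuous, uniformly in $n_1$. The crossing in \eqref{beam} is transversal, so $h_n$ and $b_n$ are also uniformly H\"older continuous.

Along a diagonal subsequence, the data, the densities, the fields and both flows converge locally uniformly. The translation in $f^-$ affects only unit $n_1$, which leaves every bounded set. We obtain two Lagrangian solutions with the same continuous datum, which satisfies \eqref{norm}.

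Their densities are locally H\"older in $x$, so $E^\pm\in L^\infty_tC^1_{\rm loc}$. Velocities are bounded and $\rho^\pm\in L^\infty_t(L^1\cap L^p)$, so the energy is finite. Lemma~\ref{lem:unit} bounds the densities away from $t=0$. Finally, \eqref{quad} passes to the limit and gives
\[
 |Q_{1d}(t_n')|\geq n^{-4}\mu_{n+1}/2 .
\]
Hence $\rho^+(t_n')\neq\rho^-(t_n')$ for every $n\geq n_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take a single unit, $n_0=n_1=n$. Its datum has $\norm{f_0}_1+\norm{G_0}_p\leq Cn^{-2}$. By the proof of Lemma~\ref{lem:beam}, $\norm{\rho^+(t)}_\infty\geq\tau^{-2}/C$ at some $t\in W_n$. So the ratio $t^\nu\norm{\rho(t)}_\infty/\norm{G_0}_p$ is arbitrarily large.

The same is true after mollifying the datum at a small enough scale. Indeed, the velocity bound of Lemma~\ref{lem:unit}(i) persists, and the densities converge weakly. For a smooth compactly supported datum, every Lagrangian solution has bounded velocities and bounded density, so it is the classical solution. This settles the case $\theta=0$, since $t\to0$ as $n\to\infty$ while $A$ stays bounded.

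If $p\leq d/2$ and $\theta>0$, fix one such smooth example whose ratio exceeds the proposed constant $C$. Apply \eqref{scaling} with a factor tending to infinity. The ratio is unchanged, $A$ does not increase, and the time at which \eqref{disp} fails tends to zero.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

We close with the role of the dimension and the cases that our results leave open.

\subsection{The endpoint $\theta=0$}
The lens needs a nonzero trace-free quadratic form on the hyperplane orthogonal to a stream. There is none when $d=2$, and Lemma~\ref{lem:plane} shows that nothing can replace it. For $d\geq3$ the range $p<\infty$ in Theorem~\ref{thm:non} is optimal. If $f_0$ is bounded with bounded velocities, then the density is bounded for a short time, and uniqueness holds by \cite{Loeper}.

The datum in Theorem~\ref{thm:non} has unbounded spatial support. We used this to keep the units from disturbing each other's lenses.

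\begin{question}
For $d\geq3$, can the datum in Theorem~\ref{thm:non} have compact support?
\end{question}

\subsection{The range $p\leq d/2$}
For $\theta>0$ and $p\leq d/2$, Corollary~\ref{cor} rules out the dispersive bound on an interval that depends only on $A$. It does not prove nonuniqueness in that range, and it does not treat $d=2$, $p=1$.

\begin{question}
Let $\theta>0$. Is \eqref{VP} locally well posed at $p=d/2$ if the existence time may depend on the profile of the datum? Does uniqueness fail for $p<d/2$?
\end{question}

\end{document}
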